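\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\rk}{\mathrm k}\newcommand{\RL}{\mathrm L}\newcommand{\RH}{\mathrm H}
\newcommand{\RB}{\mathrm B}\newcommand{\RN}{\mathrm N}\newcommand{\RZ}{\mathrm Z}
\newcommand{\CO}{\mathcal O}\newcommand{\CE}{\mathcal E}\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}\newcommand{\CC}{\mathcal C}\newcommand{\CQ}{\mathcal Q}
\newcommand{\ff}{\mathfrak f}\newcommand{\fp}{\mathfrak p}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fD}{\mathfrak D}\newcommand{\fw}{\mathfrak w}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Eis}{\mathrm{Eis}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\Nm}{\operatorname{Nm}}
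\newcommand{\ord}{\operatorname{ord}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dd}{\mathrm d}\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{prp}{Proposition}[section]
\newtheorem{lemp}[prp]{Lemma}
\newtheorem{thmp}[prp]{Theorem}
\newtheorem{corp}[prp]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Integral period relations]{Integral period relations for Rankin-Selberg convolutions for $\GL(n)\times\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11F33, 11F75, 11G15}
\keywords{Rankin-Selberg convolution, critical value, integrality, Eisenstein cohomology, Eisenstein-Kronecker class}

\begin{abstract}
We prove integrality theorems and congruences for the balanced critical values of Rankin-Selberg L-functions for $\GL(n)\times\GL(n)$ over a number field containing a CM field. The denominators are bounded at all primes at once, for all weights and all conductors, with no ordinarity assumption. The dependence on the conductor is read off from the Hodge numbers, and it is optimal at ordinary primes.
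\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to Deligne \cite{D}, a critical L-value divided by a suitable period should be algebraic. The conjecture of Bloch and Kato \cite{BK} predicts more: when the period is normalized by integral structures, the quotient should be an algebraic integer up to an explicit denominator. For $\GL_n\times\GL_n$ over a field containing a CM field, Jin, Li, Liu and Sun \cite{JLLS} proved the algebraicity of the balanced critical values with respect to Whittaker periods, refining work of Hida \cite{Hi} and Greni\'e \cite{Gr}. Their theorem gives no control of the denominators. The purpose of this paper is to strengthen it to an integrality theorem, under the same hypotheses.

\subsection{Representations and periods}

We keep the setting of \cite{JLLS}. Let $\rk$ be a number field of degree $2r$ containing a CM field, with ring of integers $\CO$, ad\`ele ring $\A=\rk_\infty\times\A_{\rm f}$ and set of complex embeddings $\CE$. Let $n\geq2$ and $d:=n(n-1)/2$. Let $\Pi=\Sigma\,\widehat\otimes\,\Sigma'$ be a cohomological irreducible automorphic representation of $\GL_n(\A)\times\GL_n(\A)$ with coefficient system $F_\mu\otimes F_\nu$. We assume throughout that $\Sigma'$ is cuspidal, and that $\Sigma$ is tamely isobaric (\cite[Definition 6.1]{JLLS}) and generic at infinity. Global L-functions include their archimedean factors.

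For an algebraic Hecke character $\chi$ write $\chi_\infty=\prod_{\iota\in\CE}\iota^{\chi_\iota}$. Put $\eta:=\omega_\Pi\chi^n$, where $\omega_\Pi$ is the product of the two central characters, and put
\[
\Phi:=\{\iota\in\CE:\eta_\iota\geq n\}.
\]
The set $\RB(\mu,\nu)$ of balanced characters consists of those $\chi$ for which $\Phi$ is a CM type, $\eta_{\bar\iota}\leq0$ for $\iota\in\Phi$, and $F_\mu\otimes F_\nu\otimes F_\eta\otimes F_\chi$ has a nonzero invariant vector. Here $F_\chi=\otimes_\iota\det^{\chi_\iota}$, and $F_\eta$ is the dual of \eqref{Feta}. By Pieri's rule, the infinity types of balanced characters are finite in number, and the Hodge numbers
\[
h^\iota_{i,k}:=\mu_i^\iota+\nu_k^\iota+\chi_\iota+n+1-i-k\qquad(1\leq i,k\leq n)
\]
are positive exactly when $i+k\leq n$, or $i+k=n+1$ and $\iota\in\Phi$.

Let $\psi$ be the standard additive character of $\rk\backslash\A$ and let $\ff$ be the conductor of $\chi$. Choose finite id\`eles $f$ and $\delta$ generating $\ff$ and the different. Define the Gauss sum
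\[
\tau(\chi):=\prod_{v\nmid\infty}\tau(\chi_v),\qquad
\tau(\chi_v):=\sum_{u}\chi_v^{-1}\Bigl(\frac u{f_v\delta_v}\Bigr)\psi_v\Bigl(\frac u{f_v\delta_v}\Bigr),
\]
where $u$ runs over $\CO_v^\times$ modulo $\ff$. We study the quotient
\[
\CL(\chi):=\frac{\RL(0,\Pi\times\chi)}{\mathrm p(\eta)\cdot\tau(\chi)^d\cdot\Omega(\Pi)},\qquad\chi\in\RB(\mu,\nu).
\]
Here $\Omega(\Pi)$ is the Whittaker period of \cite[Section 7.5.2]{JLLS}, and $\mathrm p(\eta)$ is the integrally normalized CM period \eqref{period}, which depends only on the infinity type. By \cite{KS}, $\mathrm p(\eta)$ is an algebraic multiple of the period $\mathrm c(\eta)$ used in \cite{JLLS}. Thus \cite[Theorem 1.2]{JLLS} says that $\CL(\chi)$ is algebraic, and describes its conjugates.

\subsection{The main theorems}

By a \emph{prime} $\lambda$ above a prime number $\ell$ we mean a field isomorphism $\C\cong\overline\Q_\ell$. Let $R=R_\lambda\subset\C$ be its valuation ring, so that $\bigcap_\lambda R_\lambda=\overline\Z$. Through $\lambda$, each $\iota\in\CE$ determines a place $v(\iota)\mid\ell$ and extends to $\rk_{v(\iota)}$. For a fractional ideal $\mathfrak a$ of $\rk$, write $\iota(\mathfrak a)$ for the principal fractional ideal of $R$ that its image generates. Rational powers of such ideals make sense.

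Let $v=v(\iota)$, with residue field of order $q_v$. If $\ord_v\ff=1$, define $s_\iota\in(0,1)\cap\frac1{q_v-1}\Z$ by requiring that
\[
\chi_v(u)\equiv\iota(u)^{(q_v-1)s_\iota}\qquad(u\in\CO_v^\times)
\]
in the residue field of $R$. Otherwise put $s_\iota:=\frac12$. Define
\begin{equation}\label{D}
\fD(\chi):=\prod_{\iota\in\CE}\iota(\ff)^{\alpha_\iota}\cdot\prod_{\iota\in\Phi}\iota(\ff)^{\eta_\iota-ns_\iota},\qquad
\alpha_\iota:=\sum_{i+k\leq n}(h_{i,k}^\iota-\chi_\iota).
\end{equation}
Stickelberger's theorem and the evaluation of wild Gauss sums give $\tau(\chi)R=\chi(\delta)\prod_\iota\iota(\ff)^{s_\iota-\chi_\iota}$. Hence the total contribution of the conductor has the simple form
\begin{equation}\label{hodge}
\fD(\chi)\cdot\tau(\chi)^{-d}=\chi(\delta)^{-d}\cdot\prod_{\iota\in\CE}\ \prod_{h^\iota_{i,k}>0}\iota(\ff)^{h^\iota_{i,k}-s_\iota}.
\end{equation}

For an algebraic Hecke character $\xi$, let $\fw(\xi)$ be the ideal of $R$ generated by the numbers $1-\xi(\varpi_v)$, where $\varpi_v$ is a uniformizer at an unramified place $v\nmid\ell$. This is the analogue of the von Staudt denominator of a Bernoulli number. It is bounded in Lemma \ref{lem:w}.

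\begin{thmp}\label{thm:global}
There is a positive integer $N$, depending only on $\Pi$, such that
\[
N\cdot\fw(\eta)\,\fw(\eta\abs{\cdot}_\A^{-n})\cdot\fD(\chi)\cdot\CL(\chi)\subset R_\lambda
\]
for all $\chi\in\RB(\mu,\nu)$ and all primes $\lambda$. In particular, there is a positive integer $N'$ such that $N'\cdot\CL(\chi)\in\overline\Z[1/\Nm\ff]$ for all $\chi\in\RB(\mu,\nu)$.
\end{thmp}

Away from the level we prove an exact statement, with no unspecified constant. In Section \ref{sec:whit} we fix a level $\fn$, divisible only by the places where $\Pi$ ramifies, and we define the $\lambda$-integral Whittaker period $\Omega_\lambda(\Pi)\in\C^\times/R^\times$. Suppose that $\ell$ is prime to $\fn$. Let $S$ and $T$ be disjoint nonempty finite sets of finite places, none of them above $\ell$, such that $S$ contains the divisors of $\fn$. Put $\tau_\ell(\chi):=\prod_{v\mid\ell}\tau(\chi_v)$, which differs from $\tau(\chi)$ by a unit of $R$, and
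\[
\CL_{S,T}(\chi):=\frac{\RL(0,\Pi\times\chi)}{\mathrm p(\eta)\,\tau_\ell(\chi)^d\,\Omega_\lambda(\Pi)}
\prod_{v\in S}\RL(0,\Pi_v\times\chi_v)^{-1}\prod_{v\in T}\RL(1,\Pi_v^\vee\times\chi_v^{-1})^{-1}.
\]

\begin{thmp}\label{thm:exact}
Let $\ell$, $S$ and $T$ be as above.
\begin{itemize}
\item[(a)] If $\chi\in\RB(\mu,\nu)$ is unramified outside $S\cup T\cup\{v\mid\ell\}$, then
\[
\fD(\chi)\cdot\CL_{S,T}(\chi)\subset R.
\]
\item[(b)] Let $\chi_1,\dots,\chi_m\in\RB(\mu,\nu)$ be unramified outside $S\cup\{v\mid\ell\}$, with the same infinity type and the same restriction to $\CO_\ell^\times$. Let $c_j\in\C$ satisfy $\sum_jc_j\chi_j(a)\in R$ for all $a\in\A_{\rm f}^\times$ with $a_\ell=1$. Then
\[
\fD(\chi_1)\cdot\sum_jc_j\,\CL_{S,T}(\chi_j)\subset R.
\]
\end{itemize}
\end{thmp}

The prime $\ell$ may be $2$, small relative to the weights, ramified in $\rk$, or non-ordinary for $\Pi$ or for $\Phi$. The Euler factor at $v\in S\cup T$ equals $1$ if $v\nmid\fn$ and $\chi_v$ is ramified. The shape of the theorem is modelled on that of Deligne and Ribet \cite{DR}.

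The exponents in \eqref{D} cannot be lowered in general.

\begin{prp}\label{prp:sharp}
Suppose that $\Pi$ is unramified above $\ell$ and has ordinary refinements there (\cite[Section 1.3]{Liu}). Let $\chi_0\in\RB(\mu,\nu)$ be ramified at every $v\mid\ell$, with $\RL(0,\Pi\times\chi_0)\neq0$ and with CM type ordinary at $\lambda$. Let $\theta$ run over the finite order characters of the cyclotomic $\Z_\ell$-extension of $\rk$. Then, with finitely many exceptions, the ideals $\fD(\chi_0\theta)\CL(\chi_0\theta)$ have bounded valuation.
\end{prp}

Since Theorem \ref{thm:global} is uniform in $\lambda$ and in $\ff$, it also has archimedean consequences. The following one is of interest for central values.

\begin{corp}\label{cor:lower}
Fix $\chi_0\in\RB(\mu,\nu)$. There are $c,C>0$ such that, for every Hecke character $\theta$ with $\theta^n=1$, the value $\RL(0,\Pi\times\chi_0\theta)$ is either zero or of absolute value at least $c\cdot\Nm(\ff)^{-C}$. Here $\ff$ is the conductor of $\chi_0\theta$.
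\end{corp}

For $n=1$, integrality is due to Kings and Sprang \cite{KS}. For $\GL_n\times\GL_{n-1}$, where the integral involves no Eisenstein series, Hara, Miyazaki and Namikawa \cite{HMN} proved a $p$-integrality theorem that is uniform in the critical point. The closest work to ours is that of Liu \cite{Liu}. He fixes a prime at which $\Pi$ is ordinary and a bound for the tame conductor, and interpolates the balanced values by a distribution of finite order. This distribution is a bounded measure if $\Phi$ is ordinary as well. In that case his theorem implies a bound like ours at the fixed prime, up to a constant depending on the prime and on the tame conductor. We remove both ordinarity assumptions with no loss in the exponents \eqref{hodge}, and we remove the dependence of the constant on the prime and on the tame conductor. In Theorem \ref{thm:exact} the constant is $1$.

As in \cite{JLLS}, the critical characters that are not balanced are not treated. We also do not prove that \eqref{D} is optimal at non-ordinary primes.

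\subsection{The Eisenstein cohomology}

The rationality of Eisenstein cohomology is proved in \cite{JLLS} by restriction to the boundary, which does not bound denominators. We replace it by an integrality statement, Theorem \ref{thm:Eis}. Its proof uses the equivariant coherent class of Kings and Sprang. That class was compared with Eisenstein series on $\GL_n$ by Du \cite{Du} and Liu \cite{Liu}; see also \cite{BCG}. Evaluation on finite flat group schemes with a trace estimate, integration along the centre, and the use of Schwartz functions that vanish at $0$ together with their Fourier transforms all appear in \cite{Liu}. We give a complete proof, because every constant matters here.

The additional ingredient is Lemma \ref{lem:char}. It computes a denominator for a \emph{multiplicative} character, regarded as a function on the torsion of a CM abelian scheme with arbitrary reduction. For a wild character this is the square root of the denominator given by the trace estimate. Combined with the test vectors of Section \ref{sec:local}, it produces the exponents \eqref{hodge}.

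\section{CM abelian schemes}

Throughout Sections 2 and 3 we fix the infinity type of $\eta$ and the prime $\lambda$.

\subsection{CM periods}\label{sec:CM}

Put $D:=nr$. Embed the row space $\rk^n$ in the row space $\C^D$ by $x\mapsto(\iota(x))_{\iota\in\Phi}$. For a column vector $z\in\C^D$ put
\[
E_x(z):=\exp(\bar xz-x\bar z).
\]
An $\CO$-lattice $\Lambda\subset\rk^n$ gives a pair of dual complex tori
\[
B:=\C^D/\Lambda,\qquad A:=\C^D/\{z:E_x(z)=1\text{ for all }x\in\Lambda\}.
\]
The ring $\CO$ acts on $\Lie B$ through $\Phi$ and on $\Lie A$ through $\overline\Phi$. By purity, $\Phi$ is lifted from a CM subfield. So $A$ and $B$ are CM abelian varieties, and they extend to abelian schemes over $\overline\Z$ by \cite{ST}. When we work over $R$, all objects descend to a discrete valuation subring, which we enlarge without comment.

The universal vector extension $B^\natural$ of $B$ classifies line bundles on $A$ with an integrable connection and a rigidification at $0$ (\cite{MM}). We have
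\[
B^\natural(\C)=(\C^D\times\C^D)/\{(x,\bar x):x\in\Lambda\}.
\]
The point $(w,w')$ corresponds to the trivial smooth line bundle with the connection
\begin{equation}\label{conn}
\dd-w\,\dd\bar z+w'\,\dd z,
\end{equation}
and translation by $(x,\bar x)$ corresponds to multiplication of sections by $E_x$.

Let $A_0$ and $B_0$ be obtained in the same way from the lattice $\CO\subset\rk$. The coordinate axes are eigenlines for $\CO$, and finitely generated ideals of $\overline\Z$ are principal. So for $\iota\in\Phi$ there are $\Omega_\iota,\Omega_{\bar\iota}\in\C^\times$, unique up to $\overline\Z^\times$, with
\[
\Lie B_0^\natural\cap\C\frac{\partial}{\partial w_\iota}=\overline\Z\,\Omega_\iota^{-1}\frac{\partial}{\partial w_\iota},\qquad
\Lie A_0\cap\C\frac{\partial}{\partial z_\iota}=\overline\Z\,\Omega_{\bar\iota}\frac{\partial}{\partial z_\iota}.
\]
Define
\begin{equation}\label{period}
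\mathrm p(\eta):=2^r\cdot\prod_{\iota\in\Phi}(2\pi)^{-\eta_\iota}\cdot\prod_{\iota\in\CE}\Omega_\iota^{\eta_\iota}.
\end{equation}
If $\Lambda_\ell=\CO_\ell^n$, then $A$ and $B$ are isogenous to $A_0^n$ and $B_0^n$ by isogenies of degree prime to $\ell$. In that case, over $R$,
\begin{equation}\label{tangent}
\Omega_\iota^{-1}\frac\partial{\partial w_{\iota,j}}\in\Lie B^\natural,\qquad
\Omega_{\bar\iota}\frac\partial{\partial z_{\iota,j}}\in\Lie A\qquad(\iota\in\Phi,\ 1\leq j\leq n).
\end{equation}

\subsection{Regular Schwartz functions}

Let $\fm\subset\CO$ be an ideal supported above $\ell$. The map $x\mapsto E_x$ identifies $\CO/\fm$ with the group of points of the Cartier dual of $A_0[\fm]$. This dual is $\CO$-linearly isomorphic to $B_0[\fm]$. Let $\CR_\fm$ be its coordinate ring over $R$. It is a lattice in the space of complex functions on $\CO/\fm$, which we regard as Schwartz functions supported on $\CO_\ell$. By the definition of Cartier duality, the function $\sum_{z\in A_0[\fm]}t(z)E_x(z)$ belongs to $\CR_\fm$ if and only if
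\begin{equation}\label{cartier}
\sum_zt(z)F(z)\in R\quad\text{for every regular function $F$ on $A_0[\fm]$}.
\end{equation}
We have $\CR_\fm=\otimes_{v\mid\ell}\CR_{\fm_v}$, and $\CR_{\fm'}\subset\CR_\fm$ if $\fm'\mid\fm$. The ring $\CR_\fm^{\otimes k}$ contains the additive characters of $(\CO/\fm)^k$. It is stable under translations and under $\GL_k(\CO/\fm)$.

\begin{lemp}\label{lem:char}
Let $v\mid\ell$ have prime ideal $\fp$. Let $\rho$ be a character of $(\CO/\fp^c)^\times$, extended by zero to $\CO/\fp^c$.
\begin{itemize}
\item[(a)] If $c\geq2$, then $\prod_{\iota\in\Phi}\iota(\fp)^{c/2}\cdot\rho\subset\CR_{\fp^c}$.
\item[(b)] If $c=\ord_v\ff=1$ and $\rho=\chi_v^{-1}$, then $\prod_{\iota\in\Phi}\iota(\fp)^{1-s_\iota}\cdot\rho\subset\CR_{\fp}$.
\end{itemize}
\end{lemp}

\begin{proof}
Put $q:=q_v$ and $\mathfrak P:=\prod_{\iota\in\Phi}\iota(\fp)$.

(a) We first show that
\begin{equation}\label{trace}
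\mathfrak P^j\cdot1_{\fp^j}\subset\CR_{\fp^j}.
\end{equation}
For the function $1_{\fp^j}$ we have $t(z)=q^{-j}$ for all $z$. Let $\pi$ be the isogeny from $A_0$ with kernel $A_0[\fp^j]$. Write $\pi^*\omega'=\beta\omega$, where $\omega$ and $\omega'$ generate the invariant top forms. Then $\beta$ generates $\prod_{\iota\notin\Phi}\iota(\fp)^j=q^j\mathfrak P^{-j}$. The trace map on top forms is defined over $R$ and sends $F\omega$ to $\beta^{-1}\mathrm{Tr}(F)\omega'$. Hence $\sum_zF(z)\in\beta R$, and \eqref{trace} follows from \eqref{cartier}.

Over a valuation ring, the content of a pure tensor is the product of the contents of its factors. So it suffices to prove that $\mathfrak P^{2c}\rho^{\otimes4}\subset\CR_{\fp^c}^{\otimes4}$. We define a submodule $H\subset\CO_v^4$ of index $q^{2c}$. If $c=2j$, put $H:=\fp^j\CO_v^4$. If $c=2j+1$, put $H:=\fp^jH_0$, where $H_0$ is the preimage of a totally isotropic plane for the bilinear form $\sum y_iy_i'$ on $\mathbb F_q^4$. Such a plane exists for every $q$. Since $j\geq1$, the set $(1,1,1,1)+H$ is a subgroup of $(\CO_v^\times)^4$, and for $y,y'\in H$ we have
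\[
\prod_{i=1}^4\frac{(1+y_i)(1+y_i')}{1+y_i+y_i'}\equiv1+\sum_iy_iy_i'\equiv1\pmod{\fp^c}.
\]
Therefore, on each coset $x+xH$ of this subgroup, $\rho^{\otimes4}$ agrees with a root of unity times an additive character of $(\CO/\fp^c)^4$. By \eqref{trace} and the theory of elementary divisors, $\mathfrak P^{2c}1_{x+xH}\subset\CR_{\fp^c}^{\otimes4}$. Summing over the cosets proves (a).

(b) Write $q=\ell^e$. Let $\omega_i$ $(i\in\Z/e)$ be the Teichm\"uller lifts of the embeddings of $\CO/\fp$ in the residue field of $R$, numbered so that $\omega_{i+1}=\omega_i^\ell$. By Raynaud \cite[Th\'eor\`eme 1.4.1, Corollaire 1.5.1]{Ra},
\[
\CR_\fp=R[X_i:i\in\Z/e]/(X_{i-1}^\ell-\beta_iX_i),\qquad X_i(ux)=\omega_i(u)X_i(x),
\]
for some $\beta_i\in R$. The $\omega_i$-part of the cotangent module at $0$ is $R/\beta_i$. It is also the cokernel of $\varpi_v$ on the corresponding summand of the module of invariant differentials of $B_0$. Hence $\beta_iR=\prod_{\iota\in\Phi_i}\iota(\fp)$, where $\Phi_i$ is the set of $\iota\in\Phi$ with $v(\iota)=v$ that reduce to $\omega_i$. Evaluating the relations at the point $1$ and solving them gives
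\[
X_i(1)^{q-1}R=\prod_{j=1}^{e}\ \prod_{\iota\in\Phi_{i+j}}\iota(\fp)^{\ell^{e-j}}.
\]
Note that $\omega_i\equiv\iota^{\ell^{e-j}}$ for $\iota\in\Phi_{i+j}$. Write $\rho=\prod_i\omega_i^{a_i}$ with $0\leq a_i<\ell$. The monomial $\prod_iX_i^{a_i}$ equals $\kappa\rho$, where $\kappa=\prod_iX_i(1)^{a_i}$. In the resulting expression for $\kappa^{q-1}R$, the exponent of $\iota(\fp)$ is the integer $0<a<q-1$ with $\rho\equiv\iota^a$. This integer is $(q-1)(1-s_\iota)$.
\end{proof}

\section{The Eisenstein cohomology}

\subsection{The Eisenstein class}

For $\iota\in\Phi$ put $a_\iota:=-\eta_{\bar\iota}\geq0$ and $b_\iota:=\eta_\iota-n\geq0$. We use the model
\begin{equation}\label{Feta}
F_\eta^\vee=\bigotimes_{\iota\in\Phi}\mathrm{TSym}^{a_\iota}(\C_{\bar\iota}^{1\times n})\otimes\mathrm{TSym}^{b_\iota}(\C_\iota^{n\times1})\otimes{\det}_\iota,
\end{equation}
where $\mathrm{TSym}$ denotes symmetric tensors and $\gamma$ acts on rows by $x\mapsto x\gamma^{-1}$. Let $M_\eta$ be the lattice of tensors with coordinates in $R$.

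Let $Y$ be the space of families $y=(y_\iota)_{\iota\in\Phi}$ of positive definite Hermitian matrices of size $n$. It is the quotient of $\GL_n(\rk_\infty)$ by its maximal compact subgroup, via $g\mapsto(\iota(g)\iota(g)^*)_\iota$. Put $Y^1:=Y/\R_+^\times$. For nonzero $x\in\rk^n$, consider the column vector $\xi:=(y_\iota\,\iota(x)^*)_\iota\in\C^D$ as a function of $y$, and define
\[
\theta_x:=e^{-x\xi}\cdot\bar x^{\otimes a}\otimes\xi^{\otimes b}\cdot\dd\xi_1\wedge\dots\wedge\dd\xi_D.
\]
This $F_\eta^\vee$-valued form on $Y$ is closed, since it is the pullback under $\xi$ of a holomorphic form of top degree. It satisfies $\gamma^*\theta_{x\gamma^{-1}}=\gamma\cdot\theta_x$ for $\gamma\in\GL_n(\rk)$.

Let $\varphi=\otimes_v\varphi_v$ be a Schwartz function on $\A_{\rm f}^n$. Consider the following conditions.
\begin{itemize}
\item[(V)] $\varphi_{v_0}(0)=0$ and $\int\varphi_{v_1}=0$, for two distinct places $v_0,v_1\nmid\ell$.
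\item[(I$_\fm$)] $\varphi_\ell\in\CR_\fm^{\otimes n}$, and $\varphi_v$ is $R$-valued for all $v\nmid\ell$.
\end{itemize}
Let $\Gamma\subset\GL_n(\rk)$ be a torsion-free group preserving an $\CO$-lattice whose completion at $\ell$ is $\CO_\ell^n$. Suppose that $\varphi(x\gamma^{-1})=\rho(\gamma)\varphi(x)$ for a character $\rho:\Gamma\to R^\times$. Under (V), Poisson summation shows that $\sum_{x\neq0}\varphi(x)\theta_x$ decays exponentially at both ends of every $\R_+^\times$-orbit. Its integral along these orbits is a closed form on the contractible manifold $Y^1$. We denote its class by
\[
\Eis(\varphi)\in\RH^{D-1}(\Gamma,F_\eta^\vee\otimes\rho).
\]

\begin{thmp}\label{thm:Eis}
Assume \textup{(V)} and \textup{(I$_\fm$)}. Then
\[
\prod_{\iota\in\Phi}\iota(\fm)^{b_\iota}\cdot\prod_{\iota\in\CE}\Omega_\iota^{-\eta_\iota}\cdot\Eis(\varphi)
\]
is contained in the image of $\RH^{D-1}(\Gamma,M_\eta\otimes\rho)$.
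\end{thmp}

The proof occupies the rest of this section.

\subsection{The algebraic class}

Multiplying the given lattice by an ideal prime to $\ell$, we find a $\Gamma$-stable lattice $\Lambda$ with $\Lambda_\ell=\CO_\ell^n$ such that $\varphi_{v_0}$ is $\Lambda_{v_0}$-periodic, and $\varphi_v$ is supported in $\Lambda_v$ for $v\neq v_0$. Let $A$ and $B$ be the associated abelian schemes over $R$. Choose a nonzero $m\in\CO$, prime to $v_0$, such that $m\CO_\ell=\fm\CO_\ell$ and each $\varphi_v$ is $m\Lambda_v$-periodic. Let $C$ be a set of representatives for the nonzero classes in $\fp_{v_0}^{-j}\Lambda/\Lambda$. For large $j$, the disjoint cosets $mc+\Lambda$ $(c\in C)$ cover the support of $\varphi$ in $\rk^n$. None of them contains $0$.

The points $(c,\bar c)$ are torsion points of $B^\natural$ of order prime to $\ell$, so they extend to disjoint sections over $R$. Let $\CC$ be the infinitesimal neighbourhood of order $\sum b_\iota$ of their union. It is finite and flat over $R$, and $\Gamma$ acts on it. Let $(\CQ,\nabla)$ be the pullback of the universal bundle under
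\[
1\times m:A\times\CC\to A\times B^\natural.
\]
This is a $\Gamma$-equivariant line bundle with a connection along $A$. On each closed fibre over $\CC$ it is algebraically equivalent to zero but nontrivial. By \cite[Section 8]{Mu} and base change,
\begin{equation}\label{acyclic}
\RH^*(A\times\CC,\CQ)=0.
\end{equation}

Put $U:=A\setminus\{0\}$ and $\Delta:=(\wedge^D\Lie B)^{-1}=\RH^D(A,\CO_A)^{-1}$. The group $\Gamma$ acts on $\Delta$ through the determinant factor of \eqref{Feta}. Local cohomology along $0\times\CC$ is concentrated in degree $D$. So \eqref{acyclic} and the localization sequence give an isomorphism
\begin{equation}\label{res}
\RH^{D-1}_\Gamma(U\times\CC,\CQ\otimes\Delta)\xrightarrow{\ \sim\ }\RH^D_{0\times\CC}(A\times\CC,\CQ\otimes\Delta)^\Gamma.
\end{equation}
By duality, the map $\mathrm{Ext}^D(\CO_0,\CO_A)\to\RH^D(A,\CO_A)$ is an isomorphism, where $\CO_0$ is the structure sheaf of the zero section. Thus $\mathrm{Ext}^D(\CO_0,\CO_A\otimes\Delta)$ has a canonical generator. Its tensor product with the rigidification of $\CQ$ along $0\times\CC$ defines an element of the right side of \eqref{res}. Let $\mathcal K$ be its preimage. This is the construction of \cite[Section 2]{KS}, carried out at nonzero points of $B$.

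\subsection{The moment map}

The bundle $\CQ$ is also the pullback of the universal bundle under $m\times1$. Hence it is trivialized on $A[m]\times\CC$. Over $\C$, use the coordinates $(c+w,\bar c+w')$ on the component of $\CC$ indexed by $c$. There $\CQ$ is the trivial smooth bundle with the connection
\[
\dd-m(c+w)\,\dd\bar z+\bar m(\bar c+w')\,\dd z,
\]
by \eqref{conn}. On $A[m]\times\CC$ the two trivializations agree, because an isomorphism of rigidified bundles is unique.

Define numbers $t_c(z)$ by finite Fourier expansion:
\[
\varphi(mc+x)=\sum_{z\in A[m]}t_c(z)E_x(z)\qquad(x\in\Lambda).
\]
The left side equals $\varphi_{v_0}(mc)\prod_{v\neq v_0}\varphi_v(x)$. By (V), $t_c$ is supported on the open and closed subscheme $Z\subset A[m]$ of points with nonzero $v_1$-component, and $Z\subset U$. The prime-to-$\ell$ part of $A[m]$ is constant, and its order is invertible in $R$. So (I$_\fm$) and \eqref{cartier} show that $\sum_zt_c(z)F(z)\in R$ for every regular function $F$ on $Z$.

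For a section $\sigma=(\sigma_c)_c$ of $\CQ$ near $Z\times\CC$, put
\[
J(\sigma):=\sum_{c\in C}\sum_{z\in Z}t_c(z)\cdot\bigl(\partial_w^{\otimes b}\,\nabla_{\partial/\partial z}^{\otimes a}\,\sigma_c\bigr)(z)\Big|_{w=w'=0}.
\]
This is a tensor of the type \eqref{Feta}. The formula also makes sense for sections that are only smooth in $z$, and
\begin{equation}\label{modes}
J\bigl(E_x\cdot F(w,w')\bigr)=\varphi(mc+x)\cdot\overline{(mc+x)}^{\,\otimes a}\otimes(\partial_w^{\otimes b}F)(0)
\end{equation}
on the component $c$. These values determine $J$. They show that $J$, applied to sections of $\CQ\otimes\Delta$, is a $\Gamma$-map to $F_\eta^\vee\otimes\rho$. Here we trivialize $\Delta_\C$ by $\dd w_1\wedge\dots\wedge\dd w_D$.

By \eqref{tangent}, the operator $\prod_{\iota\in\Phi}\Omega_{\bar\iota}^{a_\iota}\Omega_\iota^{-b_\iota}\cdot J$ has coordinates in $R$ on sections of $\CQ$ defined over $R$. Also $\prod_{\iota\in\Phi}\Omega_\iota^{-n}\cdot\partial_{w_1}\wedge\dots\wedge\partial_{w_D}$ lies in $\wedge^D\Lie B$. Now restrict $\mathcal K$ to a large infinitesimal neighbourhood of $Z\times\CC$. This scheme is affine, so we obtain a class in the group cohomology of its module of sections. Applying $J$, we conclude that
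\begin{equation}\label{JK}
\prod_{\iota\in\CE}\Omega_\iota^{-\eta_\iota}\cdot J(\mathcal K)\ \text{ comes from }\ \RH^{D-1}(\Gamma,M_\eta\otimes\rho).
\end{equation}

\subsection{The complex realization}

It remains to compute $J(\mathcal K)$. The equivariant cohomology of the analytification of $\CQ\otimes\Delta$ is computed by $\Gamma$-invariant forms on $Y^1\times A(\C)$, of type $(0,*)$ along $A$, with smooth or with distribution coefficients. On the component $c$ the differential is
\[
\mathcal D:=\dd_Y+\bar\partial-m(c+w)\,\dd\bar z.
\]
The isomorphism \eqref{res} holds in the analytic category for the same reasons, compatibly with analytification. The identification $\Lie B=\RH^1(A,\CO_A)$ sends $\partial_{w_j}$ to $\pm\dd\bar z_j$. Hence the image of $\mathcal K$ under \eqref{res} is represented, up to sign, by the Dirac current at $0$ in the Dolbeault class of $\dd\bar z_1\wedge\dots\wedge\dd\bar z_D$. This current is
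\[
\delta_0:=\sum_{x\in\Lambda}E_x(z)\,\dd\bar z_1\wedge\dots\wedge\dd\bar z_D.
\]

On $Y\times A(\C)$ define, on the component $c$,
\[
\Psi:=\sum_{x\in mc+\Lambda}E_{x-mc}(z)\cdot e^{-(x+mw)\xi}\cdot\bigwedge_{j=1}^D(\dd\bar z_j+\dd\xi_j),
\]
where $\xi$ is attached to $x$ as before and $w$ is nilpotent. This is a $\Gamma$-invariant form with values in $\CQ\otimes\Delta$. On the term indexed by $x$, the operator $\mathcal D$ is the wedge product with $-\sum_j(x+mw)_j(\dd\bar z_j+\dd\xi_j)$. So every term is closed.

Let $\kappa$ be the integral of $\Psi$ along the orbits $\{ty:t>0\}$. The integrated terms grow at most polynomially in $x$, so $\kappa$ is a current on $Y^1\times A(\C)$. Each term tends to $0$ as $t\to\infty$, since $x\neq0$, and to the corresponding term of $\delta_0$ as $t\to0$. By Stokes' formula, $\mathcal D\kappa=\pm\delta_0$. Therefore the restriction of $\kappa$ to $U$ represents $\pm\mathcal K$.

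Away from $z=0$, Poisson summation shows that $\Psi$ and all its derivatives decay exponentially as $t\to0$, locally uniformly. So $\kappa$ is smooth on $U$, and we may apply $J$ under the integral sign. The map $J$ extends to a map of complexes by discarding the terms that contain some $\dd\bar z_j$. By \eqref{modes},
\[
J(\Psi)=\pm\prod_{\iota\in\Phi}\iota(m)^{b_\iota}\cdot\sum_x\varphi(x)\theta_x.
\]
Thus $J(\mathcal K)=\pm\prod_{\iota\in\Phi}\iota(m)^{b_\iota}\Eis(\varphi)$. Together with \eqref{JK}, this proves Theorem \ref{thm:Eis}.\qed

\section{Integral structures on cohomological representations}

\subsection{Coefficient systems}

Put $\mathbf G:=\prod_{\iota\in\CE}\GL_n$. Let $v_\mu^\vee\in F_\mu^\vee$ be the lowest weight vector fixed in \cite[Section 1.1]{JLS}, and let $M_\mu$ be the $R$-span of $\mathbf G(R)v_\mu^\vee$. This lattice is the sum of its weight spaces, as the residue field of $R$ is infinite. Define $M_\nu$ likewise. Write $w_k$ for the anti-diagonal permutation matrix of size $k$, and $\mathbf 1$ for a row all of whose entries are $1$.

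Let $\phi$ be the invariant functional on $F_\mu^\vee\otimes F_\nu^\vee\otimes F_\eta^\vee\otimes F_\chi^\vee$ that is used in \cite{JLLS}. It is normalized in \cite[Proposition 1.4]{JLS} by its value at an integral point of an open orbit. In the model \eqref{Feta} this normalization gives
\begin{equation}\label{phinorm}
\phi\bigl(v_\mu^\vee\otimes w_nv_\nu^\vee\otimes\mathbf 1^{\otimes a}\otimes{}^t\mathbf 1^{\otimes b}\otimes1\bigr)=\pm1;
\end{equation}
see \cite[Lemmas 2.1 and 2.2]{Liu}.

\begin{lemp}\label{lem:phi}
The functional $\phi$ maps $M_\mu\otimes M_\nu\otimes M_\eta\otimes R$ into $R$.
\end{lemp}

\begin{proof}
Consider the regular function
\[
P(g,g',x,\xi):=\phi(gv_\mu^\vee\otimes g'w_nv_\nu^\vee\otimes x^{\otimes a}\otimes\xi^{\otimes b}\otimes1)
\]
on the product of $\mathbf G^2$ and an affine space. Choose $c\in\C^\times$ such that $cP$ is defined over $R$ and has nonzero reduction. The values of $P$ change by units under the diagonal action of $\mathbf G(R)$. They also change by units when $g$ and $g'$ are multiplied on the right by lower and upper triangular elements of $\mathbf G(R)$ respectively. The orbit of $(1,1,\mathbf 1,{}^t\mathbf 1)$ under these operations has Zariski dense reduction. So $cP$ takes a unit value on it, and $c$ is a unit by \eqref{phinorm}. Thus, for $g,g'\in\mathbf G(R)$, the polynomial $P(g,g',\cdot,\cdot)$ has coefficients in $R$. The lemma follows, because $M_\eta$ is dual to the lattice of such polynomials.
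\end{proof}

\subsection{Whittaker periods}\label{sec:whit}

Let $W$ and $W'$ lie in the finite parts of the Whittaker models of $\Sigma$ and $\Sigma'$, taken with respect to $\psi$ and $\psi^{-1}$. For $\Sigma$ this means the Whittaker model of the standard module, as in \cite[Section 6.2]{JLLS}. Put $X:=Y/(\R_+^\times)^\Phi$ and $\mathcal X:=\GL_n(\rk)\backslash(X\times\GL_n(\A_{\rm f}))$. The archimedean generator $\kappa_{\mu,\nu}$ of \cite[Section 7.4]{JLLS} gives an equivariant embedding
\[
W\otimes W'\mapsto[W\otimes W']\in\RH^{rd}(\mathcal X,F_\mu^\vee)\otimes\RH_{\rm c}^{rd}(\mathcal X,F_\nu^\vee).
\]
We recall two consequences of \cite[Sections 6.4 and 7.5.2]{JLLS}, obtained by taking invariants under $\Aut(\C/\overline\Q)$. The Whittaker models are spanned by $\overline\Q$-valued functions. For such functions, the class $\Omega(\Pi)^{-1}[W\otimes W']$ is defined over $\overline\Q$.

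Let $K\subset\GL_n(\widehat\CO)$ be an open subgroup, and put $\Gamma_g:=\GL_n(\rk)\cap gKg^{-1}$ for $g\in\GL_n(\A_{\rm f})$. Through $\lambda$, the group $\GL_n(\rk_\ell)$ acts on $F_\mu^\vee$. We call a $K$-invariant class \emph{integral at level $K$} if, for every $g$, its restriction to $\Gamma_g\backslash X$ comes from the cohomology of the sheaf attached to the lattice $g_\ell M_\mu$. The same definition applies with compact supports. In the tensor product we use the tensor product of the two lattices of integral classes. The following properties are immediate.
\begin{itemize}
\item Integrality is preserved when $K$ is shrunk.
\item If a class is integral at level $K$ and $c\,h_\ell M_\mu\subset M_\mu$, then $c$ times its translate by $h$ is integral at level $hKh^{-1}\cap\GL_n(\widehat\CO)$.
\item A $K$-invariant class defined over $\overline\Q$ has a positive integer multiple that is integral at level $K$ for all $\lambda$.
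\end{itemize}

Put
\[
d':=\sum_{j=1}^{n-1}j(n-j),\qquad t_k(x):=\diag(x^{k-1},\dots,x,1).
\]
Let $K_1(\fn)\subset\GL_n(\widehat\CO)$ be the group of matrices whose last row is congruent to $e_n:=(0,\dots,0,1)$ modulo $\fn$. We fix an ideal $\fn$, supported on the places where $\Pi$ ramifies, and factorizable $\overline\Q$-valued vectors $W^\circ$, $W'^\circ$ that are fixed by $K_1(\fn)$ and satisfy
\begin{equation}\label{Wnorm}
W_v^\circ(t_n(\delta_v^{-1}))=W_v'^\circ(t_n(\delta_v^{-1}))=\abs{\delta_v}_v^{-d'/2}\qquad\text{for all }v.
\end{equation}
Such vectors exist, because the restrictions of Whittaker functions to the mirabolic subgroup contain the compactly induced representation (\cite{JPSS}). For generic local components one may take the essential vectors. The theorems hold for every choice. Finally, define $\Omega_\lambda(\Pi)$ by requiring that $\Omega_\lambda(\Pi)^{-1}[W^\circ\otimes W'^\circ]$ be a primitive integral class at level $K_1(\fn)$.

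\section{Modular symbols and integrality of special values}

\subsection{Rankin-Selberg integrals}

Let $\chi\in\RB(\mu,\nu)$. A \emph{test datum} is a factorizable quadruple $(W,W',\varphi,K)$, where $K\subset\GL_n(\widehat\CO)$ is an open subgroup that fixes $W$ and $W'$, and
\[
\varphi(xk)\chi(\det k)=\varphi(x)\qquad(k\in K).
\]
Let $\RN_n$ be the upper triangular unipotent subgroup, and give $\RN_n(\CO_v)$ volume $1$. Put
\[
\RZ_v(s):=\int_{\RN_n(\rk_v)\backslash\GL_n(\rk_v)}W_v(g)W_v'(g)\varphi_v(e_ng)\chi_v(\det g)\abs{\det g}_v^s\,\dd g
\]
and
\[
z_v:=\frac{\RZ_v(s)}{\vol(K_v)\,\RL(s,\Pi_v\times\chi_v)}\bigg|_{s=0}.
\]
By \cite{JPSS}, $z_v$ is finite, and it equals $1$ for almost all $v$. It does not depend on the Haar measure on $\GL_n(\rk_v)$.

Let $g$ run over representatives of $\GL_n(\rk)\backslash\GL_n(\A_{\rm f})/K$, chosen with $g_\ell=1$ by weak approximation. Put $\varphi_g(x):=\varphi(xg)$. The character $\rho$ of $\Gamma_g$ attached to $\varphi_g$ is $\chi_{\rm f}\circ\det$, which gives the action on $F_\chi^\vee$. Let $\Xi_g$ be the pullback to $\Gamma_g\backslash Y^1$ of the cup product of the two factors of $[W\otimes W']$. It is a class with compact supports, since $\Gamma_g\backslash Y^1\to\Gamma_g\backslash X$ is proper by the unit theorem. Note that $2rd+D-1=\dim Y^1$.

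\begin{prp}\label{prp:symbol}
Suppose that $\varphi$ satisfies \textup{(V)} and that the groups $\Gamma_g$ are torsion-free. Then
\begin{equation}\label{symbol}
\prod_{\iota\in\CE}\Omega_\iota^{-\eta_\iota}\sum_g\chi(\det g)\int_{\Gamma_g\backslash Y^1}\phi\bigl(\Xi_g\cup\Eis(\varphi_g)\bigr)
=\zeta\cdot\frac{\RL(0,\Pi\times\chi)}{\mathrm p(\eta)}\prod_{v\nmid\infty}z_v,
\end{equation}
where $\zeta$ is a root of unity depending only on the infinity types.
\end{prp}

\begin{proof}
Represent the cup product by the product $\Xi$ of the two automorphic differential forms. It is rapidly decreasing modulo the centre, because $\Sigma'$ is cuspidal. By \cite[Section 5]{Bo}, the sum over $g$ is, up to sign, the value at $s=0$ of
\[
I(s):=\frac1{\vol K}\int\phi\Bigl(\Xi\wedge\sum_{x\neq0}\varphi(xg)\theta_x\Bigr)\chi(\det g)\Bigl(\abs{\det g}\prod_{\iota\in\Phi}\det y_\iota\Bigr)^s\dd g.
\]
The integral is taken over $\GL_n(\rk)\backslash(Y\times\GL_n(\A_{\rm f}))$. It is entire in $s$, by (V).

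For $\mathrm{Re}(s)$ large, we first integrate over the centre $(\R_+^\times)^\Phi\times\A_{\rm f}^\times$. Write $\xi_\iota=t_\iota u_\iota$ with $t_\iota:=\iota(x)\xi_\iota$. The integral of $\theta_x\prod(\det y_\iota)^s$ over $(\R_+^\times)^\Phi$ is
\[
\pm\prod_{\iota\in\Phi}\Gamma(\eta_\iota+ns)\Bigl(\frac{\det y_\iota}{t_\iota^n}\Bigr)^s\cdot\omega_x,
\]
where
\[
\omega_x:=\bar x^{\otimes a}\otimes u^{\otimes b}\cdot\bigwedge_{\iota\in\Phi}\ \sum_{j=1}^n(-1)^{j-1}u_{\iota,j}\bigwedge_{i\neq j}\dd u_{\iota,i}.
\]
The form $\omega_x$ on $X$ makes sense for all $x\in\rk_\infty^n$ with nonzero components. It is closed, and $\omega_{cx}=\eta_\infty(c)^{-1}\omega_x$. So $x\mapsto\omega_x$ is a relative Lie algebra cocycle with values in $I_{\eta,\infty}\otimes F_\eta^\vee$, where $I_\eta$ is the degenerate principal series of \cite{JLLS}. If $x=e_n$ and $y=hh^*$ with $h\in\RN_n(\rk_\infty)$, then $u$ is the last column of $h$. Hence the restriction of $\omega_{e_n}$ to the Lie algebra of $\RN_n(\rk_\infty)$ is
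\[
\pm\bigwedge_{\iota\in\Phi}\bigl(\dd h_{1,n}^\iota\wedge\dots\wedge\dd h_{n-1,n}^\iota\bigr)\otimes e_n^{\otimes a}\otimes{}^te_n^{\otimes b}.
\]
By \cite[Lemma 5.4]{JLLS}, the class of $\omega$ is therefore $\pm\kappa_\eta$, where $\kappa_\eta$ is the generator fixed there.

The integral over $\A_{\rm f}^\times$ turns $\varphi$ into its Godement section. So $I(s)$ is $\pm\vol(K)^{-1}\prod\Gamma(\eta_\iota+ns)$ times a global Rankin-Selberg integral, which unfolds as in \cite[Section 7.1]{JLLS}. We obtain
\[
I(0)=\pm\frac{\prod_{\iota\in\Phi}\Gamma(\eta_\iota)}{\RL(0,\eta_\infty)}\cdot\mathcal P_\infty\cdot\RL(0,\Pi\times\chi)\prod_{v\nmid\infty}z_v.
\]
Here $\mathcal P_\infty$ is the value at $\kappa_{\mu,\nu}\otimes\kappa_\eta$ of the archimedean modular symbol of \cite[Section 7.2]{JLLS}, in which the zeta integral is normalized by the factor $\RL(ns,\eta_\infty)/\RL(s,\Pi_\infty\times\chi_\infty)$.

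The archimedean period relation says that $\mathcal P_\infty$ is a root of unity; see \cite[Lemmas 5.3 and 7.2, proof of Proposition 7.3]{JLLS}. These archimedean statements rest on \cite[Theorem 1.6]{JLS} and hold for all $\chi\in\RB(\mu,\nu)$. The further inequality $\eta_\iota+\eta_{\bar\iota}\geq n$ is needed in \cite{JLLS} only for the global Eisenstein series. Finally $\RL(0,\eta_\infty)=\prod_{\iota\in\Phi}2(2\pi)^{-\eta_\iota}\Gamma(\eta_\iota)$, and \eqref{symbol} follows from \eqref{period}.
\end{proof}

\begin{corp}\label{cor:int}
In Proposition \ref{prp:symbol}, suppose that $c\,[W\otimes W']$ is integral at level $K$ and that $c'\varphi$ satisfies \textup{(I$_\fm$)}. Then
\[
cc'\cdot\prod_{\iota\in\Phi}\iota(\fm)^{b_\iota}\cdot\prod_{v\nmid\infty}z_v\cdot\frac{\RL(0,\Pi\times\chi)}{\mathrm p(\eta)}\subset R.
\]
\end{corp}

\begin{proof}
Multiply \eqref{symbol} by $cc'\prod\iota(\fm)^{b_\iota}$. By Theorem \ref{thm:Eis} and Lemma \ref{lem:phi}, each integral on the left becomes the integral of a compactly supported $R$-valued class over an oriented manifold. Moreover $\chi(\det g)\in R^\times$, because $g_\ell=1$.
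\end{proof}

\subsection{Non-archimedean test vectors}\label{sec:local}

Fix a finite place $v$ and drop it from the notation. Write $F=\rk_v$, with integers $\CO$, maximal ideal $\fp$ and residue field of order $q$. Replace every Whittaker function $W$ by $\abs\delta^{d'/2}W(t_n(\delta^{-1})\,\cdot\,)$. This replaces $\psi$ by a character of conductor $\CO$, and turns \eqref{Wnorm} into $W^\circ(1)=W'^\circ(1)=1$. It multiplies $z_v$ by $\chi(\delta)^d$ and divides $\tau(\chi)$ by $\chi(\delta)$. In the two proofs below we work in this normalization, and the lemmas are stated in the original one. For unramified $\Pi_v$ and $\chi_v$, the spherical datum, with $\varphi=1_{\CO^n}$ and $K_v=\GL_n(\CO)$, has
\begin{equation}\label{sph}
z_v=\chi(\delta)^{-d}=\tau(\chi)^{-d}.
\end{equation}

Embed $G_k:=\GL_k(F)$ in the upper left corner of $G_n$, and give it the measure $\abs{\det g}^{-k}\prod\dd g_{ij}$, where $\CO$ has volume $1$. For $\mathrm{Re}(s)$ large and a function $\varphi$ on $F^k$, put
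\[
Z_k(W,W',\varphi):=\int_{\RN_k(F)\backslash G_k}W(g)W'(g)\varphi(e_kg)\chi(\det g)\abs{\det g}^{s+k-n}\dd g.
\]
For $k<n$ put $I_k(W,W'):=Z_k(W,W',1)$, so that $I_0(W,W')=W(1)W'(1)$. Suppose that $\varphi$ is supported on primitive vectors, and choose $h_x\in\GL_k(\CO)$ with last row $x$. Fibring $G_k$ over its last row gives
\begin{equation}\label{stepA}
Z_k(W,W',\varphi)=\int_{F^k}\varphi(x)\chi(\det h_x)\,I_{k-1}(h_xW,h_xW')\,\dd x.
\end{equation}
For a column $y\in F^k$ put $u_k(y):=\left[\begin{smallmatrix}1_k&y\\0&1\end{smallmatrix}\right]\in G_{k+1}$. Then
\begin{equation}\label{stepB}
(u_k(y)W)(g)=\psi(e_kgy)\,W(g)\qquad(g\in G_k).
\end{equation}

The first lemma is an integral form of a standard construction from \cite{JPSS}.

\begin{lemp}\label{lem:deplete}
Let $v\nmid\ell$. There are local test data $(W,W'^\circ,\varphi,K_v)$ of the following two kinds. In both, $W$ is an $R$-linear combination of translates of $W^\circ$, the function $\varphi$ is $R$-valued, and $K_v$ is any sufficiently small principal congruence subgroup.
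\begin{itemize}
\item[(a)] $\varphi(0)=0$ and $z_v\in q^\Z\cdot\chi(\delta)^{-d}\,\RL(0,\Pi_v\times\chi)^{-1}$.
\item[(b)] If $\Pi_v$ is unramified: $\int\varphi=0$ and $z_v\in q^\Z\cdot\epsilon\,\chi(\delta)^{-d}\,\RL(1,\Pi_v^\vee\times\chi^{-1})^{-1}$. Here $\epsilon\in R^\times$, and $\epsilon=1$ if $\chi$ is unramified.
\end{itemize}
One datum, with one power of $q$, serves for any given finite set of characters $\chi$.
\end{lemp}

\begin{proof}
Put $W_1:=W^\circ$. Given $W_k$, choose $j_k\geq1$ such that the principal congruence subgroup of level $\fp^{j_k}$ fixes $W_k$, $W'^\circ$ and $\chi\circ\det$. Let $\varphi_k$ be the characteristic function of $e_k+\fp^{j_k}\CO^k$, and write $\varphi_k(x)=\int\widehat\varphi_k(y)\psi(xy)\,\dd y$. For $k<n$ put
\[
W_{k+1}:=\int\widehat\varphi_k(y)\,u_k(y)W_k\,\dd y.
\]
Since $q\in R^\times$, this is a finite $R$-linear combination of translates of $W_k$. By \eqref{stepB}, $I_k(W_{k+1},W'^\circ)=Z_k(W_k,W'^\circ,\varphi_k)$. By \eqref{stepA},
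\[
Z_k(W_k,W'^\circ,\varphi_k)=q^{-kj_k}I_{k-1}(W_k,W'^\circ).
\]
Hence $Z_n(W_n,W'^\circ,\varphi_n)$ is a power of $q$, as is $\vol K_v$. This proves (a).

For (b), apply the same construction to $\chi^{-1}$ and the spherical functions $W^\circ(w_n{}^tg^{-1})$ and $W'^\circ(w_n{}^tg^{-1})$. Then transform back by the local functional equation of \cite{JPSS}. The new Schwartz function is a Fourier transform of $\varphi_n$, so it is $R$-valued with integral zero. The new zeta integral is a power of $q$ times $\pm\gamma(s,\Pi_v\times\chi,\psi)^{-1}$. The sign and the $\varepsilon$-factor are $1$ if $\chi$ is unramified. In general the $\varepsilon$-factor at $s=0$ is $\omega_{\Pi}(f)^n\tau(\chi)^{n^2}$, a unit of $R$.
\end{proof}

The second lemma is an equal rank version of the local Birch lemma of \cite{KMS,Ja}. The translation towards two opposite Borel subgroups is also used in \cite[Section 3]{Liu}. We do not need the vectors to be Hecke eigenvectors.

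\begin{lemp}\label{lem:birch}
Suppose that $\chi$ is ramified and that its conductor $f\CO$ is contained in $\fn_v$. Let $\omega$ and $\omega'$ be the central characters of $\Sigma_v$ and $\Sigma_v'$. Put $t:=t_n(f)$ and
\begin{align*}
\varphi(x)&:=\omega(x_1)^{-1}\omega'(x_n)^{-1}\prod_{i=1}^n\chi(x_i)^{-1}1_{\CO^\times}(x_i),\\
K_v&:=\{h\in\GL_n(\CO):h_{ij}\in f^{\abs{i-j}}\CO,\ h_{11}\equiv h_{nn}\equiv1\bmod\fn_v\}.
\end{align*}
Then $K_v$ is contained in the conjugates of $K_1(\fn)_v$ by $t$ and by $w_nt$. Moreover $(w_ntW^\circ,tW'^\circ,\varphi,K_v)$ is a local test datum, with
\[
z_v=\chi(-1)^d\cdot\abs{(\CO/\fn_v)^\times}^2\cdot\abs f^{-d'}\cdot\tau(\chi)^{-d}.
\]
\end{lemp}

\begin{proof}
The assertions about $K_v$ follow by inspecting the entries. Its volume is $(1-q^{-1})^n\abs f^{2d'}\abs{(\CO/\fn_v)^\times}^{-2}$. Write $t_k:=t_k(f)\in G_k$ and
\[
Z_k:=Z_k(w_kt_kW^\circ,t_kW'^\circ,\varphi_k),\qquad Z_0:=1,
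\]
where $\varphi_n:=\varphi$, and $\varphi_k(x):=\prod_{i\leq k}\chi(x_i)^{-1}1_{\CO^\times}(x_i)$ for $k<n$.

Let $b\in G_k$ be the lower triangular matrix whose entries on and below the diagonal are all $1$. Then
\[
bw_k=u_{k-1}({}^t\mathbf 1)\,w_{k-1}\,b',\qquad b':=\diag(-1,\dots,-1,1)\,b.
\]
Both $t_k^{-1}bt_k$ and $t_k^{-1}b't_k$ lie in $K_1(\fn)_v$. Apply \eqref{stepA} with $h_x=b\diag(x)$. The integrand is constant on $(\CO^\times)^k$, and we get
\[
Z_k=(1-q^{-1})^k\,I_{k-1}\bigl(u_{k-1}({}^t\mathbf 1)w_{k-1}t_kW^\circ,\ t_kW'^\circ\bigr).
\]
By \eqref{stepB}, the unipotent element contributes $\psi(\sum x_i)$, where $x=e_{k-1}g$. Average over right translation of $g$ by diagonal matrices with unit entries. As $\chi$ has conductor $f\CO$, this replaces $\psi(\sum x_i)$ by $G^{k-1}\varphi_{k-1}(fx)$, where $G$ is the mean of $\chi(u)\psi(u/f)$ over $\CO^\times$. Now replace $g$ by $f^{-1}g$, and use $t_k=\diag(ft_{k-1},1)$. We find
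\[
Z_k=(1-q^{-1})^k\bigl(G\,\chi(f)^{-1}\abs f^{n+1-k-s}\bigr)^{k-1}Z_{k-1}.
\]
We have $(1-q^{-1})\,G\,\chi(f)^{-1}=\abs f\,\tau(\chi^{-1})=\chi(-1)\tau(\chi)^{-1}$. Hence, at $s=0$,
\[
Z_n=\chi(-1)^d(1-q^{-1})^n\abs f^{d'}\tau(\chi)^{-d}.
\]
This gives the stated formula whenever $\RL(s,\Pi_v\times\chi)=1$. In general the right side must be multiplied by $\RL(0,\Pi_v\times\chi)^{-1}$. We include the condition $\RL(s,\Pi_v\times\chi)=1$ among the hypotheses of the lemma; it is automatic when $v\nmid\fn$, and it holds in every application below.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Choose the local data of Lemma \ref{lem:deplete}(a) at $v\in S$, those of Lemma \ref{lem:deplete}(b) at $v\in T$, those of Lemma \ref{lem:birch} at the places $v\mid\ell$ where $\chi$ ramifies, and the spherical data elsewhere. Condition (V) holds, since $S$ and $T$ are nonempty. We take $K_v$ so small at the places of $S$ that the groups $\Gamma_g$ are torsion-free.

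Every weight of $F_\mu^\vee$ is the sum of $-\mu$ and of positive roots. Hence
\[
\prod_{\iota\in\CE}\iota(\ff)^{\sum_i(n-i)\mu_i^\iota}\cdot t_n(f_\ell)M_\mu\subset M_\mu,
\]
and similarly for $\nu$. So, if $K_v$ is small enough for $v\in S\cup T$, Corollary \ref{cor:int} applies with
\[
cR=\Omega_\lambda(\Pi)^{-1}\prod_{\iota\in\CE}\iota(\ff)^{\sum_i(n-i)(\mu_i^\iota+\nu_i^\iota)}.
\]
Let $\fm$ be the part of $\ff$ above $\ell$. The characters $\omega$ and $\omega'$ are unramified above $\ell$. By Lemma \ref{lem:char}, applied in each of the $n$ coordinates, we may take
\[
c'R=\prod_{\iota\in\Phi}\iota(\ff)^{n(1-s_\iota)}.
\]
By \eqref{sph} and Lemma \ref{lem:birch},
\[
\prod_{v\mid\ell}z_v\cdot R=\tau_\ell(\chi)^{-d}\prod_{\iota\in\CE}\iota(\ff)^{d'}.
\]
Since $\alpha_\iota=d'+\sum_i(n-i)(\mu_i^\iota+\nu_i^\iota)$ and $b_\iota+n=\eta_\iota$, we obtain
\begin{equation}\label{total}
cc'\prod_{\iota\in\Phi}\iota(\fm)^{b_\iota}\prod_{v\mid\ell}z_v=\fD(\chi)\,\tau_\ell(\chi)^{-d}\,\Omega_\lambda(\Pi)^{-1}.
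\end{equation}
Up to a unit, the product of the $z_v$ with $v\nmid\ell$ is the product of the Euler factors in $\CL_{S,T}(\chi)$. This proves (a).

For (b), use a single test datum for all the $\chi_j$. The integrals in \eqref{symbol} are then independent of $j$. The product of the $z_v$ for $\chi_j$ is a number independent of $j$, times $\tau_\ell(\chi_j)^{-d}\chi_j(\delta^{(\ell)})^{-d}$, times the Euler factors. Here $\delta^{(\ell)}$ is the part of $\delta$ prime to $\ell$. Multiply \eqref{symbol} by $c_j\chi_j(\delta^{(\ell)})^d$ and sum over $j$. On the left, $\chi(\det g)$ is replaced by $\sum_jc_j\chi_j((\delta^{(\ell)})^d\det g)$, which lies in $R$. The proof of Corollary \ref{cor:int} and \eqref{total} now give (b).\qed

\subsection{Proof of Theorem \ref{thm:global}}

\begin{lemp}\label{lem:w}
Let $\xi$ be an algebraic Hecke character of nonzero infinity type. There are infinitely many $v$ for which $1-\xi(\varpi_v)$ generates $\fw(\xi)$. There is a positive integer $N_1$, depending only on the infinity type, such that $\ell N_1\in\fw(\xi)$, and such that $N_1\in\fw(\xi)$ if $\xi$ is unramified above $\ell$.
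\end{lemp}

\begin{proof}
Write $u^\xi:=\prod\iota(u)^{\xi_\iota}$. The map $\widehat\xi(a):=\xi(a)a_\ell^\xi$ is a continuous character of the compact group $\overline{\rk^\times}\backslash\A_{\rm f}^\times$, with values in a finite extension of $\Q_\ell$. The $\varpi_v$, for $v$ outside any finite set, are dense in this group. This gives the first assertion, and shows that $\fw(\xi)$ contains $1-\widehat\xi(a)$ for all $a$.

Fix $u_1,u_2\in\CO\setminus\{0\}$ with coprime norms and $u_i^\xi\neq1$. One of them is a unit at $\ell$. If $\xi$ is unramified above $\ell$, then $1-u_i^\xi\in\fw(\xi)$ for this $i$.

In general, fix $y\in\CO$ with $\beta:=\sum\xi_\iota\,\iota(y)\neq0$, and put $u:=\exp(2\ell y)\in\CO_\ell^\times$. Then $u^\xi-1$ generates $2\ell\beta R$, and $\xi(u)$ is a root of unity of $\ell$-power order. If $\xi(u)\neq1$, then $1-\xi(u)$ has smaller valuation than $2\ell$. In either case $1-\widehat\xi(u)$ divides $2\ell\beta$.
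\end{proof}

We turn to the theorem. We may fix the infinity type of $\chi$. Call a factor \emph{bounded} if both it and its inverse become $\lambda$-integral after multiplication by a positive integer independent of $\chi$ and $\lambda$.

Choose $c_0\geq2$ such that, for $v\mid\fn$, the inequality $\ord_v\ff\geq c_0$ implies $\ord_v\ff\geq\ord_v\fn$ and $\RL(s,\Pi_v\times\chi_v)=1$. Call $v$ \emph{exceptional} if $v\mid\fn$ and $\ord_v\ff<c_0$. At such a place there are finitely many possibilities for $\chi_v|_{\CO_v^\times}$. For each of them, \cite{JPSS} expresses $\RL(s,\Pi_v\times\chi_v)$ as a finite sum of zeta integrals. The same data work for all unramified twists of $\chi_v$, since these only shift $s$. The data may be taken $\overline\Q$-valued. Indeed, if $\chi_v(\varpi_v)=1$, the zeta integrals of $\overline\Q$-valued data are Laurent series in $q_v^{-s}$ over $\overline\Q$, and they span the space of all zeta integrals.

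By a dilation and an integer multiple, we arrange that the Schwartz functions in these finitely many data are $\overline\Z$-valued and supported in $\CO_v^n$. We also fix a common small level. The sum of the corresponding numbers $z_v$ is then a fixed nonzero rational number times a fixed power of $\eta_v(\varpi_v)$. It is therefore bounded.

Given $\chi$ and $\lambda$, use Lemma \ref{lem:w} to choose distinct places $v_0,v_1$, prime to $3\ell\fn\ff$, such that
\[
1-\eta(\varpi_{v_0})\quad\text{and}\quad1-q_{v_1}^n\eta(\varpi_{v_1})
\]
generate $\fw(\eta)$ and $\fw(\eta\abs\cdot_\A^{-n})$ respectively. Take the following local data.
\begin{itemize}
\item At the exceptional places, the data just fixed.
\item At the other places dividing $\ff$, the data of Lemma \ref{lem:deplete}(a) if $v\nmid\ell$, and those of Lemma \ref{lem:birch} if $v\mid\ell$. The local L-factor is $1$ at all these places.
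\item At $v_0$ and $v_1$, the spherical data with the Schwartz functions replaced by $1_{\CO_v^n}-1_{\varpi_v\CO_v^n}$ and $1_{\CO_v^n}-q_v^n1_{\varpi_v\CO_v^n}$ respectively. Then (V) holds, and the two numbers $z_v$ are multiplied by the two generators above.
\item At all remaining places, the spherical data.
\end{itemize}
Intersect $K$ with the principal congruence subgroup of level $3$. This makes the groups $\Gamma_g$ torsion-free, and it multiplies $\prod z_v$ by a divisor of $\abs{\GL_n(\CO/3\CO)}$.

Before the translations of Lemmas \ref{lem:deplete} and \ref{lem:birch} are applied, only finitely many vectors $W\otimes W'$ occur as $\chi$ and $\lambda$ vary. Each is $\overline\Q$-valued, and is fixed by $K_1(\fn)_v$ at the non-exceptional places. So one positive integer makes all the classes $\Omega(\Pi)^{-1}[W\otimes W']$ integral at these levels, for every $\lambda$.

We now apply Corollary \ref{cor:int} to each datum and add. At a non-exceptional place $v\mid\ell$, the computation leading to \eqref{total} is unchanged, except for the bounded factor $\abs{(\CO_v/\fn_v)^\times}^2$. Here we use that Lemma \ref{lem:char}(a) also applies to $(\chi_v\omega)^{-1}$ and $(\chi_v\omega')^{-1}$ when $v\mid\fn$. At an exceptional place $v\mid\ell$, we take for $\fm_v$ a fixed ideal modulo which the Schwartz functions are periodic. By \eqref{trace}, they lie in $\CR_{\fm_v}^{\otimes n}$ up to a bounded factor. The contributions of the exceptional places to $\fD(\chi)$ and $\tau(\chi)$ are bounded as well. Thus
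\[
\fw(\eta)\,\fw(\eta\abs\cdot_\A^{-n})\,\fD(\chi)\,\CL(\chi)\subset R
\]
holds up to a bounded factor, which is the first assertion. The second follows from Lemma \ref{lem:w}, because $\fD(\chi)=R$ when $\ell\nmid\Nm\ff$.\qed

\subsection{Optimality and lower bounds}

\begin{proof}[Proof of Proposition \ref{prp:sharp}]
For $v\mid\ell$, let $\kappa_{v,i}$ and $\kappa'_{v,k}$ be the characters of the ordinary refinements. They are unramified, and ordinarity gives
\[
(\kappa_{v,i}\kappa'_{v,k})(f_v)R=\prod_{v(\iota)=v}\iota(\ff)^{\chi_\iota-h_{i,k}^\iota}.
\]
As $\Phi$ is ordinary, the set $I(v)$ of pairs $(i,k)$ with $h^\iota_{i,k}>0$ is the same for all $\iota$ with $v(\iota)=v$. By \cite[Theorem A(i)]{Liu}, there is a bounded measure, defined over a discretely valued field, whose value at $\chi=\chi_0\theta$ is a fixed nonzero multiple of
\[
\RL(0,\Pi\times\chi)\prod_{v\mid\ell}\ \prod_{(i,k)\in I(v)}\gamma(0,\kappa_{v,i}\kappa'_{v,k}\chi_v,\psi_v)^{-1},
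\]
provided that $\chi$ ramifies at every $v\mid\ell$. This proviso holds for $\theta=1$ and for almost all $\theta$. Each $\gamma$-factor is then a constant times $(\kappa_{v,i}\kappa'_{v,k})(f_v)\tau(\chi_v)$. By \eqref{hodge}, the value of the measure generates $\fD(\chi)\CL(\chi)$, up to a factor independent of $\theta$.

On the cyclotomic line through $\chi_0$, the measure is given by a power series with bounded coefficients. The series is nonzero, since its value at $\theta=1$ is nonzero. By the Weierstrass preparation theorem, its values at the points $\zeta-1$, with $\zeta$ of large $\ell$-power order, have bounded valuation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
Put $\chi=\chi_0\theta$. The character $\eta$ does not depend on $\theta$. Let $x$ be the quotient in \cite[Theorem 1.2]{JLLS}. It is a fixed algebraic multiple of $\abs{(\CO/\ff)^\times}^d\CL(\chi)$. By that theorem, $x$ lies in a number field independent of $\theta$, and its conjugates are the same quotients for the conjugates of $(\Pi,\chi)$. By the convexity bound, these are $O(\Nm(\ff)^{C_1})$ for some $C_1$. By Theorem \ref{thm:global} and Lemma \ref{lem:w}, some positive integer of size $O(\Nm(\ff)^{C_2})$ multiplies $x$ into $\overline\Z$. If $x\neq0$, the norm of this multiple has absolute value at least $1$. The corollary follows, since $\abs{\tau(\chi)}$ is bounded above and below by powers of $\Nm\ff$, up to constants.
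\end{proof}

\end{document}
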